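# Modular completeness of rely/guarantee logic for total correctness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stølen proved that his rely/guarantee logic LSP is relatively complete for shared-variable parallel programs whose whole text is known. He left open how to make it adaptation complete. We add two rules with first-order premises and prove the stronger property of modular completeness. Programs may contain unknown components given only by specifications, and every consequence of those specifications is derivable, including termination and freedom from deadlock. The theorem needs one inductively defined predicate per component and a finiteness condition on the auxiliary variables of the hypotheses. We prove that neither requirement can be dropped. We also obtain an exact criterion for implementability.

## 1. Introduction

**Known results.** The main theorem of Stølen's thesis [St] says that LSP is sound, and that its twelve basic rules are complete relative to true first-order assertions and true well-foundedness statements. Xu, de Roever and He [XRH] give a related system with a new completeness proof. Both results concern fully known programs.

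Zwiers [Zw] (see also [Z+]) distinguishes two stronger properties. A logic is *adaptation complete* if, whenever one specification of an unknown program entails another, the entailment is derivable. It is *modularly complete* if the same holds for every program built from specified unknown parts.

Adaptation is well understood for pre/post specifications [Ho, Ol, Kl, Na]. The thesis shows that LSP is not adaptation complete, and says of its rules that "we do not know how to formulate a set which is adaptation complete". It also leaves open how to formulate an adequate implementability condition. Recent rely/guarantee work such as [HMJ, HM] develops sound refinement laws. I know of no adaptation or modular completeness theorem for shared-variable rely/guarantee specifications with termination and blocking.

**New results.**

1. The twelve rules together with two new ones are sound and modularly complete (Theorem A). Unknown components may occur any number of times, inside loops, parallel statements and await bodies. Each may have several hypotheses. The hypotheses must be *finitary*, which holds in particular when their auxiliary variables have finite sorts, as in the case studies of [St]. With no unknown components, we recover the completeness theorem of [St].
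2. We deduce adaptation completeness and a necessary and sufficient condition for implementability (Corollaries 6 and 7).
3. No effective calculus whose side conditions are of the kinds LSP uses is adaptation complete. For non-finitary hypotheses, no Δ¹₂ oracle suffices (Theorem B).

**Borrowed ideas.** Realizability as a game comes from [ALW]. Prophecy variables and finite invisible nondeterminism come from [AL], countdown variables from [AO], and fixed-point assertions from [AP]. Merging computations with equal histories goes back to [Ow] and is used in [St].

## 2. LSP with black boxes

### Syntax and rules

As in [St], fix a many-sorted first-order language L and a structure π with Booleans, standard arithmetic, and finite sequences over every sort. We identify assertions with the relations they define.

In a binary assertion, v⁻ and P⁻ refer to the earlier state. We write I for the identity relation, A|B for composition, A† for transitive closure, and A\* for reflexive transitive closure. The set of states reachable from P by R-steps is P^R. These operations are first-order definable using sequences.

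Programs are given by

z ::= skip | v:=r | begin loc v̄; z end | z;z | if b then z else z fi | while b do z od | {z ∥ z} | await b do z od | X.

The only new construct is the *box* X. It comes with a finite set ϑ_X of variables that it reads and may write. We keep the restrictions of [St]. Each local variable is declared once and occurs only in its block. Moreover:

- **(S1)** In each execution of a block, its locals are assigned before they are read.
- **(S2)** The if- and while-tests in a component of a parallel statement read only variables declared in that component.

The set hid(z) consists of the locals of z and the variables in its if- and while-tests.

A *specification* is S = (ϑ,α)::(P,R,W,G,E). Here ϑ and α are disjoint finite sets of program and auxiliary variables, which contain all free variables of the five assertions. P and W are unary, R is reflexive and transitive, G is reflexive, and E is binary. In a judgement z sat S, the global variables of z lie in ϑ and its locals lie outside ϑ∪α. We omit (ϑ,α) when it does not change.

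The twelve basic rules follow. Each u_a is an expression in ϑ∪{a}.

- **Consequence.** P and R may be strengthened, and W, G and E weakened.
- **Pre.** E may be replaced by P⁻∧E.
- **Access.** If v∈hid(z)∩ϑ, the rely condition R∧v=v⁻ may be replaced by R.
- **Elimination.** If a∈α does not occur in W, G or E, it may be removed from α, replacing P by ∃a P and R by ∀a⁻∃a R.
- **Skip.** skip sat (P,R,W,G,R).
- **Assignment.** Let T describe the simultaneous assignment v:=r, a:=u_a (a∈α). If (P^R)⁻∧T ⇒ G∧E, then v:=r sat (P,R,W,G,R|E|R).
- **Await.** Let T describe a:=u_a (a∈α). From y sat (P^R∧b,I,false,true,E₁), P^R∧¬b ⇒ W and E₁|T ⇒ G∧E₂, infer await b do y od sat (P,R,W,G,R|E₂|R).
- **Block.** From y sat (ϑ∪v̄,α)::(P,R∧v̄=v̄⁻,W,G,E), infer begin loc v̄; y end sat (ϑ,α)::(P,R,W,G,E).
- **Sequence.** From z₁ sat (P,R,W,G,P₂∧E₁) and z₂ sat (P₂,R,W,G,E₂), infer z₁;z₂ sat (P,R,W,G,E₁|E₂).
- **If.** From z₁ sat (P∧b,R,W,G,E) and z₂ sat (P∧¬b,R,W,G,E), infer if b then z₁ else z₂ fi sat (P,R,W,G,E).
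- **While.** From wf Z (there is no infinite Z-chain) and y sat (P∧b,R,W,G,P∧Z), infer while b do y od sat (P,R,W,G,(Z†∨R)∧¬b).
- **Parallel.** From z₁ sat (P,R₁,W∨W₁,G∧R₂,E₁), z₂ sat (P,R₂,W∨W₂,G∧R₁,E₂) and ¬(W₁∧W₂)∧¬(W₁∧E₂)∧¬(W₂∧E₁), infer {z₁∥z₂} sat (P,R₁∧R₂,W,G,E₁∧E₂).

### Semantics

Let Γ be a finite set of *hypotheses* X sat (ϑ_X,α_j)::(P_j,R_j,W_j,G_j,E_j), with assertions in L. Rename so that the sets α_j are disjoint. Let α_X be their union over the hypotheses on X. A *ghost action* g assigns to each a∈α_X a map g_a from the sort of a to itself.

A *component* for X consists of a set C of control states, a nonempty set C₀⊆C of initial ones, and transitions

(c,s) –g→ (c′,s′).

Here s and s′ are valuations of ϑ_X, c∈C, and c′∈C∪{ε}, where ε means termination. The component is *blocked* at (c,s) if it has no transition there. Executing X begins with a *call step*, which picks some c∈C₀ and changes no variable. The transitions then run as atomic steps.

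The other constructs have the usual unfair interleaving semantics. Skip, tests and block entry take one step that changes no variable. An await whose guard holds runs its body to termination in one step. It can *fail*, ending the run, if the body can fail, block or run forever.

An await is blocked when its guard is false. A sequence is blocked when its first part is. A parallel statement is blocked when all its unfinished components are.

Assignments, awaits and box occurrences are called *sites*. An *annotation* gives an update for each site and each a∈α.

- At an assignment or await, the update is an expression in a and the program variables in scope. It is performed simultaneously with the assignment, or at the end of the await body.
- At a box, the update is performed with each transition. It is either a definable function of a and the program variables before and after the transition, or the *inherited* update a:=g_b(a) for some b∈α_X of the same sort.

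An annotation of z is *global* if it reads no local variable of z.

A *(P,R)-run* is a finite or infinite sequence of internal and environment steps starting in P. Its environment steps satisfy R and fix hid(z). An annotated program is *valid for S* if every (P,R)-run has these properties:

1. It does not fail, and it has finitely many internal steps.
2. Its internal steps satisfy G.
3. Its blocked configurations satisfy W.
4. In a terminated configuration, E relates the initial state to the current one.

Without boxes this agrees with [St], where failure is modelled by a self-loop. Indeed, every finite run extends by internal steps to a computation in the sense of [St].

A component *implements* the hypotheses on X if, for each j, the program X with the updates a:=g_a(a), a∈α_j, is valid for the j-th specification.

Call a box-free program *composable* if its if- and while-tests read only its own locals, as (S2) demands. An annotated composable program with global variables in ϑ_X is a component. Its control state consists of the residual program and the values of the locals.

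We write **Γ ⊨ z sat S** if some annotation of z is valid for S under every choice of implementations. We write **Γ ⊨_g z sat S** if the annotation can be taken global. When S has no auxiliary variables, both say simply that z satisfies S whichever implementations are used.

**Remark.** Satisfaction in [St] allows only global annotations, but the Block rule needs the wider class. Consider begin loc y; y:=x; x:=0; f:=true end, started with f false. Let the environment fix x and f, and let it change the auxiliary variable a freely while f is false, but not afterwards. LSP derives the effect a=x⁻ by using a:=y at the last assignment. No global annotation achieves this. We therefore prove soundness for ⊨ and completeness for ⊨_g.

## 3. The new rules

Fix a box X. Let j range over its hypotheses, s over valuations of ϑ_X, and γ over valuations of α_j.

**Definition.** Hypothesis j is *finitary* if, for every s and every valuation σ of ϑ_X∪α_j, the sets

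{γ : (s,γ)∈P_j^{R_j}} and {γ : R_j(σ,(s,γ))}

are finite.

This holds if α_j is empty or has only finite sorts. It also allows initialised counters and logs that the environment does not change. Nothing is required of G_j.

A *table* τ gives a finite lookup list for each a∈α_X. It denotes the ghost action that follows these lists and is the identity elsewhere.

A *move from s* is a tuple m=(s,s′,τ,d), where the Boolean d says whether m is *final*. A *view* is a finite sequence of moves of which only the last may be final. It is *open* if no move is final. A *position* is a pair (t,s) with t an open view.

Define

- Pos_j([];σ₀,σ) iff P_j(σ₀) ∧ R_j(σ₀,σ);
- Pos_j(tm;σ₀,σ) iff ∃γ [Pos_j(t;σ₀,(s,γ)) ∧ R_j((s′,τγ),σ)], where m=(s,s′,τ,d).

Thus Pos_j lists the initial and current states that are possible under hypothesis j, given the component's own steps. Next define

- live(t,s) iff Pos_j(t;σ₀,(s,γ)) for some j, σ₀, γ;
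- wait(t,s) iff Pos_j(t;σ₀,(s,γ)) ⇒ W_j(s,γ) for all j, σ₀, γ.

A move m=(s,s′,τ,d) is *legal at t* if both of the following hold for all j, σ₀, γ and σ:

- Pos_j(t;σ₀,(s,γ)) ⇒ G_j((s,γ),(s′,τγ));
- if m is final, then Pos_j(tm;σ₀,σ) ⇒ E_j(σ₀,σ).

All these notions are definable in L by quantifying over finite sequences. Note that ¬wait(t,s) implies live(t,s). Also, if a position is live, so is each position at which one of its moves was made.

Let **Win** = Win_X be the least set of open views such that t∈Win whenever

for every s, either wait(t,s), or some move m from s is legal at t and is final or has tm∈Win.

The *rank* of t∈Win is the ordinal stage at which it enters. A move m is *good at t* if it is legal at t and is final or has tm∈Win.

A set D of open views is a **trap** if for each t∈D there is an s such that

¬wait(t,s), and every move m from s that is legal at t is non-final and has tm∈D.

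This is a first-order condition on D. The complement of Win is a trap. By induction on rank, every trap is disjoint from Win.

Let 𝒜 be L with a predicate added for each Win_X. From now on, assertions and definability refer to 𝒜. For each sort, reserve infinitely many auxiliary variables as *prophecy variables*. They are used only inside derivations, and Elimination removes them like any others.

**Rule Absurd.** If D is a trap for some box and []∈D, infer any judgement.

**Rule Adapt.** Let ϑ⊇ϑ_X. Let σ range over valuations of ϑ∪α, and let σ_X be its restriction to ϑ_X. Let n range over ℕ∪{∞} and n′ over ℕ. We call these numbers *fuel*.

Choose a box update for each a∈α, reading an inherited update as a:=τ_b(a). The update of a prophecy variable may also depend definably on m and n′. Write σ –m,n′→ σ′ if m=(σ_X,s′,τ,d), and σ′ results from σ by setting ϑ_X to s′ and performing the updates.

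Infer X sat (ϑ,α)::(P,R,W,G,E) if there are a trap D and an assertion J(t,n,σ₀,σ) such that:

- **(A1)** P(σ) ⇒ J([],∞,σ,σ).
- **(A2)** J(t,n,σ₀,σ) ∧ R(σ,σ′) ⇒ J(t,n,σ₀,σ′).
- **(A3)** J(t,n,σ₀,σ) ⇒ live(t,σ_X) ∧ (wait(t,σ_X) ⇒ W(σ)).
- **(A4)** Suppose that J(t,n,σ₀,σ), n′<n and σ –m,n′→ σ′. Suppose also that m is legal at t, and is final or has tm∉D. Then G(σ,σ′). If m is non-final, then J(tm,n′,σ₀,σ′). If m is final, then R(σ′,σ″) ⇒ E(σ₀,σ″) for all σ″.

Write Γ ⊢ for derivability by the fourteen rules. As in [St], true first-order side conditions and true statements wf Z are taken as axioms.

> **Theorem A.** Let Γ be a finite set of finitary hypotheses. For every program z with boxes and every specification S without prophecy variables,
>
> Γ ⊨_g z sat S ⟹ Γ ⊢ z sat S ⟹ Γ ⊨ z sat S.
>
> In particular, the three statements are equivalent when S has no auxiliary variables.

**The role of traps.** The underivable entailment exhibited in [St] goes from (true, v=v⁻, false, v≥v⁻, v=v⁻) to the same specification with guarantee v=v⁻. Let D consist of the nonempty open views t whose last value s′ exceeds their first value and satisfies live(t,s′). This is a trap, since the component can no longer decrease v, stop or block. Let J say that σ=σ₀ and that every move in t goes from σ₀ to σ₀. One application of Adapt gives the entailment.

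**The role of fuel.** Suppose X sat (true, I, false, x≥x⁻, true). Run X in parallel with a thread that reads x until two successive readings agree. Without outside interference, this terminates for every implementation. However, X may increase x any finite number of times. A guarantee that records only the past therefore permits infinitely many increases, and the reader may diverge under it. A prophecy variable holding the fuel supplies the missing variant.

## 4. The implementations of Γ

From here until Section 8, Γ is finitary.

A *path* of a component is a sequence of transitions (c_{i−1},s_i) –g_i→ (c_i,s_i′) with c₀∈C₀. The states s_i are arbitrary. A sequence of moves m_i=(s_i,s_i′,τ_i,d_i) *represents* the path if:

- m_i is final exactly when c_i=ε;
- for each j, the table τ_i agrees with g_i on the set

  H_{j,i} = {γ : ∃σ₀ Pos_j(m₁…m_{i−1};σ₀,(s_i,γ))}.

The sets H_{j,i} are finite, by induction on i, because the hypotheses are finitary. So representing moves can always be chosen one after another. We may also make τ_i agree with g_i at finitely many further arguments.

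Unfolding the definition of Pos_j gives the following fact.

**(∗)** If t represents a path ending in c, and Pos_j(t;σ₀,σ) holds, then X has a (P_j,R_j)-run along that path from σ₀ to (c,σ).

**Lemma 1.** Let m₁m₂… represent a path of an implementation.

(a) Each move is legal at the view preceding it. If a prefix t leads to a control state that is blocked at s, then wait(t,s).

(b) If the path is infinite, some move is made at a position that is not live.

(c) Every open prefix, including [], lies in Win. Hence all the moves are good.

*Proof.* (a) follows from (∗) and validity conditions 2–4.

(b) Suppose every move is made at a live position. There are finitely many hypotheses, so for some j the set H_{j,i} is nonempty for infinitely many i. Each γ′∈H_{j,i+1} has a predecessor γ∈H_{j,i} with R_j((s_i′,τ_iγ),(s_{i+1},γ′)). König's lemma gives an infinite chain of such valuations. This yields a (P_j,R_j)-run with infinitely many internal steps, a contradiction.

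(c) Suppose an open prefix t lies in the complement D of Win. Take s from the trap condition. By (a), the component is not blocked at s, so it has a transition there. A move m representing that transition is legal by (a). Hence m is non-final and tm∈D.

Repeating this gives an infinite path. Each new move is made at a position where wait fails, so that position and all earlier ones are live. This contradicts (b). ∎

Now suppose []∈Win. Define a component U as follows. Its control states are a state ⊤ and the pairs (t,k) with t∈Win and k∈ℕ. All states ([],k) are initial.

To *play* a move m=(s,s′,τ,d) is to take a transition from s to s′ with ghost action τ. The transition terminates if m is final, and otherwise extends the view to tm.

- At (t,k) with k>0, U may play any good move from the current state s, decreasing k by one. If (t,s) is not live, U may also go to ⊤, where it stutters forever.
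- At (t,0), U is blocked if wait(t,s). Otherwise it plays a good move that is final or lowers the rank, and keeps k=0. Such a move exists by the definition of Win.

**Lemma 2.** If []∈Win, then U is an implementation.

*Proof.* Consider a (P_j,R_j)-run from σ₀. Since R_j is reflexive and transitive, induction along the run shows that Pos_j(t;σ₀,σ) holds for the current view t and state σ. So every position reached is live, and ⊤ is never entered.

All moves played are legal, which gives G_j and E_j. U is blocked only where wait holds: for k>0, this is because t∈Win provides a good move wherever wait fails. This gives W_j. Finally, each non-final transition decreases the pair (k, rank of t) lexicographically. ∎

## 5. A canonical model

In this section and in Propositions 4 and 5, assume that []∈Win_X for every box X.

Define an interpretation M of the boxes. The call step leads to the control state ([],∞). At control state (t,n) and state s:

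- the box may play any good move m from s and choose a new fuel n′<n in ℕ, and this step has the *label* (m,n′);
- the box may fail if (t,s) is not live;
- the box counts as blocked exactly when wait(t,s).

So in M, being blocked is independent of having a transition. A box that has run out of fuel is just a thread that is never scheduled again.

An *M-annotation* is an annotation in which updates of prophecy variables at boxes may also read the label. Reading a label does not count as reading a local variable. Validity in M is defined by conditions 1–4 as before.

**Proposition 3.** An annotated program without prophecy variables is valid for S in M if and only if it is valid for S under every choice of implementations.

*Proof.* We transfer violating runs in both directions. We may assume that such a run ends at the violation, unless the violation is divergence.

Unfold the run by recursively replacing each await step with the run of its body that witnesses it. A failing await is replaced by a failing, blocked or infinite run of its body. Since failure ends a run, the result is a sequence of length at most ω. Blocking matters only at its end.

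A *call* is one execution of a box occurrence in this sequence. Different calls have separate control states, so they can be simulated separately.

*From implementations to M.* Represent the path of each call by moves. Choose the tables to agree with the ghost actions also on the current values of variables with inherited updates. By Lemma 1(c), all these moves are good.

If some move is made at a non-live position, cut the sequence just before the first such move. Otherwise, every call has finitely many transitions by Lemma 1(b). In either case, give each remaining transition as its fuel the number of later transitions in the same call. This produces a sequence in M with the same states.

If we made a cut, the box can now fail, and with it any enclosing awaits. If we did not, the original violation occurs in M, since a blocked component satisfies wait by Lemma 1(a).

*From M to implementations.* Interpret every box by its component U. Each call in an M-run makes a finite number k of moves, because fuel decreases. Start U in ([],k) and play the same moves. If the call is still active afterwards, U is at (t,0), and is blocked exactly where the box in M is.

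If the call ends in failure, start instead in ([],k+1) and replace the failure by divergence through ⊤. Inside an await, this makes the await fail. In every case we obtain a violating run. ∎

## 6. Soundness and completeness

**Proposition 4.** If Γ ⊢ z sat S, then some M-annotation of z is valid for S in M.

*Proof.* We use induction on the derivation. In each case, combine the annotations of the premises with the updates named in the rule. Steps that change no variable satisfy G by reflexivity.

*Absurd* cannot apply, since traps are disjoint from Win. *Consequence, Pre* and *Access* are immediate from the definitions.

*Elimination.* Delete the updates of a. Any run for the conclusion lifts to a run for the premise. Use ∃a P initially, ∀a⁻∃a R at environment steps, and the deleted updates at internal steps. Neither control nor any other variable depends on a.

*Skip, Assignment, Await.* There is at most one internal step, and it starts in P^R. The environment steps before it compose to one R-step, as do those after it. The premises give G and the stated effect. For Await, they also exclude failure and give W when the guard is false.

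*Block, If.* Deleting the first internal step leaves a run for a premise. The environment fixes the declared variables and the test, since these lie in hid(z).

*Sequence.* Cut the run where z₁ terminates. The first part satisfies E₁ and ends in P₂. Hence the rest is a run for the second premise.

*While.* Cut the run at each termination of the body. The environment fixes b. Inductively, each piece starting in b becomes a (P∧b,R)-run of the body once its test is deleted. Each completed piece satisfies Z and restores P. By wf Z, there are finitely many pieces.

A last piece starting in ¬b contains only environment steps and possibly the exit test. Append its environment steps to the preceding piece, which then still satisfies Z. If there is no preceding piece, they satisfy R. This gives the stated effect.

*Parallel.* Project a run onto each thread, treating the other thread's steps as environment steps. These fix hid(z_i), by scoping and (S2).

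By induction on length, each finite prefix projects to a (P,R₁)-run and a (P,R₂)-run. Indeed, a step of z₁ extends a (P,R₁)-run, so it does not fail and it satisfies G∧R₂. The case of z₂ is symmetric. Hence both threads take finitely many steps.

At a blocked configuration outside W, one of W₁∧W₂, W₁∧E₂ and W₂∧E₁ would hold, which the premise excludes. At termination, E₁∧E₂ holds.

*Adapt.* Since D is disjoint from Win, (A4) applies to every good move. By (A1), (A2) and (A4), J holds at every reachable control state (t,n). Then (A3) excludes failure and gives W, and (A4) gives G and E. Fuel decreases, so there are finitely many internal steps. ∎

**Proposition 5.** If some global M-annotation of z is valid for S in M, then Γ ⊢ z sat S.

*Proof.* We begin with two observations.

First, a program has finitely many residual programs, apart from the states (t,n) of its active boxes. The non-failing steps of M are definable in 𝒜. For awaits, this follows by induction on nesting, using transitive closure. Hence every relation defined below in terms of finite runs is an assertion of 𝒜.

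Second, by (S1) and globality, the initial values of the locals do not affect control, labels or the variables in ϑ∪α. We may therefore concatenate runs of subprograms whose endpoints agree on ϑ∪α.

By Access, we may assume that R fixes hid(z)∩ϑ. We prove the claim under this assumption by induction on z, for all specifications and annotations. The assumption holds again in each use of the induction hypothesis.

Write eff(y,Q) for the relation between the first and last states of the finite terminated (Q,R)-runs of y.

*Skip.* Validity gives P⁻∧R ⇒ E. Use Skip, Pre and Consequence.

*Assignment.* Let E′ be the annotated step, restricted to start in P^R. Validity gives E′ ⇒ G and P⁻∧(R|E′|R) ⇒ E. Use Assignment, Pre and Consequence.

*Await.* Validity gives P^R∧¬b ⇒ W. Let E₁ be the effect of the body from P^R∧b under the rely condition I. The await cannot fail, so the body is valid for (P^R∧b,I,false,true,E₁).

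Put E₂=E₁|T, where T is the final update. Then E₂ ⇒ G and P⁻∧(R|E₂|R) ⇒ E. Use the induction hypothesis, Await, Pre and Consequence.

*Block, If.* A run for a premise of the rule becomes a run of z when the entry step or test is prefixed. So the premises are valid, and the induction hypothesis applies.

*Sequence.* Put E₁=eff(z₁,P). Let P₂ be its range, and put E₂=eff(z₂,P₂). Every (P,R)-run of z₁ gives a run of z. Every (P₂,R)-run of z₂ continues such a run. So both premises are valid, and E₁|E₂ ⇒ E.

*While,* with body y. Put F=eff(y,b), Q=P^F and Z=Q⁻∧F. Each state in Q is reached at the loop head in some (P,R)-run. Hence y is valid for (Q∧b,R,W,G,Q∧Z).

An infinite Z-chain would give a run with infinitely many tests, so wf Z holds. Every pair in P⁻∧(Z†∨R)∧¬b is the effect of a terminated run, and so lies in E. Use the induction hypothesis, While, Consequence and Pre.

*Box.* Apply Adapt with the given updates and with D the complement of Win. Let J(t,n,σ₀,σ) say that a (P,R)-run from σ₀ reaches control state (t,n) in state σ. Then (A1) and (A2) hold by definition. The moves considered in (A4) are exactly the good ones, so (A3) and (A4) follow from validity in M.

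*Parallel,* z={z₁∥z₂}. Fix the initial values of the locals. The argument has four steps.

**Step 1: record a history.** Each execution of a site, at any nesting depth, produces an *event*. At a box, each transition produces one. The event consists of:

- the number of the site;
- the values of ϑ just before the assignment or box transition, or at the end of the await body;
- for a box, the label.

Add a tuple h of fresh auxiliary sequence variables, one for each field, and append each event to h. Use prophecy variables for the fields of labels. Each new update reads no auxiliary variable but its own, so this is again a global M-annotation. Put

P′ = P ∧ h=[] and R′ = R ∧ h=h⁻.

The extended annotation is valid for (P′,R′,W,G,E). In the rest of the proof, a *global run* is a (P′,R′)-run of z.

Call a step *silent* if it is a skip, test, block entry or call step outside all awaits. A silent step changes no variable. By (S2), it depends only on the control state and locals of its own thread. Call the other non-failing internal steps *loud*.

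The word appended by a loud step ends with the event of a site that is not inside an await body, and contains no other such event. So a history w splits uniquely into loud steps. Replaying the events in order determines the locals inductively. Thus w determines, for each loud step, its thread, all program variables before and after it, and the map it applies to α.

**Step 2: merge runs.** Let w be the history of a finite global run. Let Ctl_i(w) be the set of control states, possibly including ε, that z_i can reach by a sequence of steps whose loud steps are exactly its loud steps in w.

This set contains the control state of z_i at the end of every global run with history w, so it is nonempty. It is also **finite**. There are finitely many residual programs, and the state (t,n) of an active box is determined by that site's labels since its last final move.

*Merging property.* If a global run leads from σ₀ to σ, and c_i∈Ctl_i(σ(h)) for i=1,2, then some global run leads from σ₀ to the configuration (c₁,c₂,σ).

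To see this, keep the environment steps and the order of loud steps of the given run. Take the steps of each thread from the sequence witnessing c_i∈Ctl_i(σ(h)). By Step 1, corresponding loud steps have the same effect on all variables. The silent steps can be inserted between them, because they do not depend on shared variables.

**Step 3: specify the threads.** Let Reach(σ₀,σ) say that a global run leads from σ₀ to σ. Let G_i be the set of state pairs of loud steps of z_i in global runs. Define

- R₁ = (R′∨G₂)\* and R₂ = (R′∨G₁)\*;
- E_i(σ₀,σ) iff Reach(σ₀,σ) and ε∈Ctl_i(σ(h));
- W_i(σ) iff ∃σ₀ Reach(σ₀,σ), ¬W(σ), and some c∈Ctl_i(σ(h)) is blocked at σ.

By merging, each of W₁∧W₂, W₁∧E₂ and W₂∧E₁ would give a global run blocked outside W. So all three are false. Merging also gives E₁∧E₂ ⇒ E.

**Step 4: z₁ is valid for (P′,R₁,W∨W₁,G∧R₂,E₁).** Take a (P′,R₁)-run of z₁ from σ₀, and split its environment steps into R′-steps and G₂-steps. We claim that at each configuration (c,σ):

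Reach(σ₀,σ) holds, c∈Ctl₁(σ(h)), and the locals of z₁ are those determined by σ(h).

This holds initially, and R′-steps preserve it.

A G₂-step from σ occurs in some global run, from some c₂∈Ctl₂(σ(h)). By merging, a global run leads from σ₀ to (c,c₂,σ), and that step extends it. The set Ctl₁ is unchanged.

For a step of z₁, merge with any c₂∈Ctl₂(σ(h)) and extend in the same way. This proves the claim.

The argument also shows that each step of z₁ occurs in a global run. So it does not fail, and it satisfies G. It is silent or lies in G₁, so it satisfies R₂. The claim gives W∨W₁ at blocked configurations and E₁ at termination.

It remains to exclude infinitely many steps of z₁. Suppose there are infinitely many, and suppose first that only finitely many are loud. Merge after the last loud one and perform the remaining silent steps. This gives a divergent global run, a contradiction.

Otherwise, let w₀,w₁,… be the successive distinct histories in the run. Consider the tree of sequences (d₀,…,d_k) with d_l∈Ctl₂(w_l), subject to the following condition. Thread z₂ passes from d_l to d_{l+1} by silent steps, together with the (l+1)-st loud step if that step belongs to z₂.

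Every element of Ctl₂(w_k) ends such a sequence, so the tree is infinite. By Step 2, it is finitely branching. König's lemma gives an infinite branch. Use its steps in place of the G₂-steps of the given run, inserting silent steps as in Step 2. The result is again a divergent global run, a contradiction.

The same argument applies to z₂. By (S2), hid(z_i)∩ϑ is empty, so the induction hypothesis gives both premises of Parallel. Since R′ ⇒ R₁∧R₂, Consequence gives z sat (P′,R′,W,G,E). Eliminating the variables of h one at a time gives z sat S. ∎

**Proof of Theorem A.** Suppose []∉Win_X for some X. Then Absurd derives every judgement. By Lemma 1(c), X has no implementation, so every judgement is also a consequence of Γ.

Otherwise, Propositions 3 and 5 give the first implication, and Propositions 4 and 3 give the second. ∎

## 7. Implementability and adaptation

**Corollary 6.** Finitely many finitary hypotheses on X have an implementation if and only if []∈Win_X.

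For a single specification (P,R,W,G,E) without auxiliary variables, the criterion is as follows. For s₁∈P^R, put

Stop(s′) iff ∀s₀,s″ [P(s₀) ∧ R(s₀,s₁) ∧ R(s′,s″) ⇒ E(s₀,s″)].

Let V(s₁) be the least set V that contains every s with

W(s) ∨ ∃s′ [G(s,s′) ∧ (Stop(s′) ∨ ∀s″ (R(s′,s″) ⇒ s″∈V))].

The specification is implementable if and only if s₁∈V(s₁) for every s₁∈P^R.

*Proof.* The first statement is Lemmas 1(c) and 2.

For the second, let t be a nonempty view whose moves are made at live positions. Let s₁ be its first state and s′ its last. Then Pos(t;s₀,s) is equivalent to P(s₀)∧R(s₀,s₁)∧R(s′,s).

So at live positions, wait is W, and legality is G together with Stop for final moves. Induction on the stages of the two fixed points shows that such an open view lies in Win exactly when all R-successors of s′ lie in V(s₁). Unfolding the definition of []∈Win once gives the criterion. ∎

For adaptation, abstract components can be replaced by ordinary programs, provided the unknown program may use operations not named in L.

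**Corollary 7.** Let S and S′ be specifications in L over ϑ_X without auxiliary variables. The following are equivalent.

1. X sat S ⊢ X sat S′.
2. In every expansion of π by new function symbols, every composable program that satisfies S satisfies S′.

*Proof.* Composable programs are components, so 1 implies 2.

Suppose 1 fails. Then []∈Win. By Proposition 5 and the proof of Proposition 3, U has a run violating S′. This run is a single call. It takes at most one transition from each control state other than ⊤, since the view grows.

Keep only its initial control state c₀. At each non-blocked pair (c,s), keep exactly one transition, including those that the run uses. The resulting deterministic component still implements S and violates S′.

Introduce function symbols en and next for its enabledness and transition function. Code control states as tuples of values, and consider the program

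begin loc c; c:=c₀; while c≠ε do await en(c,ϑ_X) do (c,ϑ_X):=next(c,ϑ_X) od od end.

The simultaneous assignment is carried out with local temporaries. This program is composable. It differs from the component only by boundedly many stuttering steps around each transition, so it satisfies S and violates S′. ∎

## 8. The restrictions are needed

In this section, π is standard arithmetic with Booleans and sequences. A *calculus* is a recursively enumerable set of rules with finitely many premises, whose side conditions are supplied by an oracle. Write S ⊨ S′ if every implementation of S satisfies S′.

We use the following standard facts [Ro, Ch. 16].

- Well-foundedness of computable trees on ℕ is Π¹₁-complete, as is Kleene's 𝒪.
- For a computable tree T on ℕ×ℕ, put T[f]={y : (f restricted to the length of y, y)∈T}. The statement "T[f] is well-founded for some f:ℕ→ℕ" is Σ¹₂-complete.
- Least fixed points of positive arithmetical operators are Π¹₁.
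- A set that is Π¹₁ in a Δ¹₂ set is Δ¹₂. In particular, so is a set r.e. in a Δ¹₂ set.

By the last two facts, the oracle of Theorem A is Δ¹₂.

> **Theorem B.**
>
> (a) For specifications without auxiliary variables, entailment is Σ¹₁-hard. Hence no sound calculus whose side conditions are true L-assertions and true statements wf Z, with Z in L, is adaptation complete.
>
> (b) If S may have one auxiliary variable of sort ℕ, entailment is not r.e. in 𝒪. Hence adding true statements ¬wf Z does not suffice for unrestricted specifications.
>
> (c) For unrestricted S, entailment is Π¹₂-hard, even when S′ has no auxiliary variables.
>
> (d) If updates at boxes in the conclusion may be arbitrary functions instead of definable ones, consequence is Σ¹₂-hard. This holds already for a fixed hypothesis without auxiliary variables, whether the updates are chosen before or after the implementation.
>
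> Parts (a) and (b) hold both for components and for the programs of [St] over π itself. In cases (c) and (d), no calculus with a Δ¹₂ oracle is sound and complete.

*Proof.* The derivable judgements form a Π¹₁ set in (a), a set r.e. in 𝒪 in (b), and a Δ¹₂ set for any Δ¹₂ oracle. So it suffices to prove the complexity claims.

For (a)–(c), use a Boolean program variable p and a program variable w holding a sequence of numbers. Put

- P = (p ∧ w=[]), W = ¬p, E = false;
- G = I ∨ (p⁻∧¬p∧G₀);
- R = I ∨ (¬p⁻∧p∧R₀).

R is transitive, because two non-identity R-steps cannot be consecutive. An implementation can never terminate, and whenever p holds it must eventually make a G₀-step. So it alternates with the environment, and it converges only if the environment runs out of moves.

**(a)** Let T be a computable tree containing all sequences of length one, and let T_n be its subtree below [n]. Let G₀ say that w has length one if w⁻=[], and that w=w⁻ otherwise. Let R₀ say that w∈T and that w extends w⁻ by one entry. Call this specification S_T. The program

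z_n = await true do w:=[n]; p:=false od; while true do await p do p:=false od od

satisfies S_T exactly when T_n is well-founded.

A program with p or w in its hid set admits no non-identity environment step. It satisfies either both or neither of the specifications compared in (a), and likewise in (b). We may therefore ignore such programs.

Any other implementation of S_T first writes some [n], and T_n must then be well-founded. In particular, none of them satisfies S_F, where F is the full tree.

Given a computable tree A, take T_n=A for every n. Then S_T ⊨ S_F if and only if A is ill-founded.

**(b)** A halting oracle computation uses finitely many positive and finitely many negative answers. So membership in a set r.e. in 𝒪 can be written uniformly as

∃n (A_n is well-founded and B_n is ill-founded),  (†)

with computable trees A_n and B_n.

Let T_n consist of a root, a copy of A_n below [0], and a copy of B_n below [1]. Obtain S from S_T by adding an auxiliary variable k that is initially arbitrary and is fixed by R and G. Add to R₀ the condition that, if the second entry of w is 1, then w has length at most k. We show that S ⊭ S_T if and only if (†) holds.

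If n witnesses (†), then z_n satisfies S but not S_T.

Conversely, suppose an implementation satisfies S but not S_T. Each finite run for S_T is a run for S when k is large enough. So the violation is an infinite run that is not a run for S for any k. In that run, w follows an infinite branch [n,1,…], so B_n is ill-founded.

The prefix up to the writing of [n] is a run for S. From there the environment could follow any branch of A_n. So A_n is well-founded, and (†) holds.

Thus the jump of 𝒪 reduces to non-entailment, and entailment is not r.e. in 𝒪.

**(c)** Let T be a computable tree on ℕ×ℕ. Add an auxiliary sequence variable y, initially empty. Let G₀ extend w by one entry and fix y. Let R₀ fix w and extend y by one entry, subject to (w,y)∈T.

If T[f] is well-founded, the component that writes the successive values of f is an implementation.

Conversely, take an implementation. Run it against an environment that resets p whenever some y of the length of w has (w,y)∈T. Each such finite run is a (P,R)-run for suitable values of y, so the implementation must keep extending w.

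If this process stops, any f extending the last w has T[f] well-founded. Otherwise the process produces an infinite sequence f. A branch of T[f] would then give a divergent (P,R)-run, so again T[f] is well-founded.

Implementability is therefore Σ¹₂-hard. Entailment of the unsatisfiable specification (true,I,false,true,false) is thus Π¹₂-hard.

**(d)** Take ϑ_X={i}, the hypothesis X sat (true,true,false,I,true), and the program

while true do await p do skip od; X; i:=i+1; p:=false od.

The conclusion has auxiliary variables x, w and y. Its precondition is p ∧ i=0 ∧ w=y=[]. Its guarantee fixes w and y, and W=E=true. Its rely condition has the form above, where R₀ fixes i and x, appends x to w, and extends y by one entry subject to (w,y)∈T.

If T[f] is well-founded, the update x:=f(i) at X is valid for every implementation.

Conversely, take any implementation and a valid annotation. Fix an initial value of x and an infinite execution in which the environment always resets p. Neither control nor the updates of x depend on w or y. So the values of x at the resets form a fixed sequence f. A branch of T[f] would make this execution a divergent (P,R)-run. Hence T[f] is well-founded. ∎
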